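\documentclass[10pt]{article}
\usepackage[english]{babel}
\usepackage[letterpaper,margin=2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{df}[theorem]{Definition}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Err}{\operatorname{Err}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}

\title{A sharp threshold for Bernoullicity of skew products with drift and Kochergin flow in the fiber}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
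\maketitle

\begin{abstract}
We consider skew products over a hyperbolic diffeomorphism with a Gibbs measure, in which an aperiodic cocycle of nonzero mean drives a Kochergin flow with exponent $\gamma\in(0,1)$. For every rotation number of Roth type, we prove that the skew product is Bernoulli if $\gamma<1/2$, and is $K$ but not Bernoulli if $\gamma>1/2$. Previously only the range $\gamma>0.99$ was decided. The positive part comes from a criterion for special flows with subdiffusive Birkhoff sums, which also applies to Arnold flows.
\end{abstract}

\tableofcontents

\section{Introduction}
Let a chaotic transformation drive a second system through a cocycle. Under mild assumptions the resulting skew product is a $K$-automorphism, and Weiss \cite{We} proposed to determine the fibers for which it is Bernoulli. Much is known at the two ends of the scale of complexity. Weakly mixing isometric extensions are Bernoulli \cite{AS,R1}, and so are the extensions by certain rank one maps \cite{BS}. Other specially chosen fibers of zero entropy give non-Bernoulli systems \cite{Fe,Kat,Bu}. For fibers of positive entropy the mean of the cocycle, called the drift, is decisive. Zero drift gives non-Bernoulli systems \cite{Kal,R2}, whereas nonzero drift and an exponentially mixing fiber give Bernoulli ones \cite{DQ}.

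Parabolic flows lie between these two ends, and Kochergin flows are their basic examples on surfaces. They are special flows over a rotation, under a roof with a singularity of type $|y|^{-\gamma}$, $0<\gamma<1$. Kanigowski, Rodriguez Hertz and Vinhage \cite{KRV} proved that for nonzero drift, $\gamma>0.99$ and almost every rotation, the skew product is $K$ but not Bernoulli. They suggested that this is the behavior to expect from parabolic fibers. Positive results came later. Dong and Kanigowski \cite{DK} treated typical translation flows, and Nowak \cite{No} treated Kochergin flows with $\gamma<1/2$. Both works assume zero drift, so that $n$ iterates explore a piece of the fiber orbit of length only about $\sqrt n$. With nonzero drift the range $\gamma\le0.99$ has remained undecided. To our knowledge, no smooth weakly mixing flow of zero entropy was known to give a Bernoulli system in that setting.

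We determine where the transition occurs. The definitions are given in Section 2.

\begin{theorem}\label{main}
Let $A$ be a mixing Anosov diffeomorphism with the Gibbs measure $\lambda$ of a H\"older potential, and let $\varphi$ be an aperiodic H\"older cocycle with $\int\varphi\,d\lambda\neq0$. Let $(K_t,\nu)$ be a Kochergin flow with exponent $\gamma\in(0,1)$ over a rotation of Roth type. Then
$$T(\omega,z)=(A\omega,K_{\varphi(\omega)}z)$$
is a $K$-automorphism with respect to $\lambda\times\nu$. It is Bernoulli if $\gamma<1/2$, and it is not Bernoulli if $\gamma>1/2$.
\end{theorem}

Almost every number, and every algebraic irrational, is of Roth type. We do not decide the case $\gamma=1/2$. That value does not occur in the family of smooth flows used in \cite{KRV}, whose Hamiltonian near the fixed point is $(au+bv)(u^2+v^2)^l$. By homogeneity these flows have $\gamma=\frac{2l-1}{2l+1}$. The corresponding diffeomorphisms of $\TT^4$ were known to be non-Bernoulli for $l\ge100$. By Theorem \ref{main} they are Bernoulli exactly when $l=1$.

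A Markov partition \cite{Bo} replaces the base by a mixing subshift of finite type $(\Sigma,\sigma,\mu)$ with a Gibbs measure, and the cocycle remains H\"older. From now on $T(\omega,z)=(\sigma\omega,K_{\varphi(\omega)}z)$. The positive part of Theorem \ref{main} is a special case of the following criterion.

\begin{theorem}\label{pos}
Let $K_t$ be the special flow over the translation by $\alpha\in\TT^d$, under a roof $f$ with $\inf f>0$ and $\int f=1$. Suppose that there are $C,\kappa>0$ and $0<\beta<1/2$ such that
\begin{itemize}
\item[(H1)] for every $r\in(0,1)$ the points $j\alpha$, $0\le j\le Cr^{-1/\kappa}$, are $r$-dense in $\TT^d$;
\item[(H2)] $\|f(\cdot+\delta)-f\|_{L^1}\le C\|\delta\|^\kappa$ for all $\delta\in\TT^d$;
\item[(H3)] $\Leb\{y:\ \max_{0\le n\le L}|S_nf(y)-n|>L^\beta\}\to0$ as $L\to\infty$.
\end{itemize}
Then $T$ is Bernoulli for every aperiodic H\"older cocycle $\varphi$.
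\end{theorem}

By Lemma \ref{H} this applies over rotations of Roth type to Kochergin flows with $\gamma<1/2$, and to Arnold flows, whose roofs have logarithmic singularities. Since the drift is unrestricted, the theorem of \cite{No} is included. The negative part does not need aperiodicity.

\begin{theorem}\label{neg}
Let $K_t$ be a Kochergin flow with exponent $\gamma\in(1/2,1)$ over a rotation of Roth type. Then $T$ is not Bernoulli for any H\"older cocycle with $\int\varphi\,d\mu\ne0$.
\end{theorem}

\paragraph{Outline of the proof}
To prove the Bernoulli property we must couple two futures in the base so that the two fiber points are close most of the time. Nearby fiber points are sheared apart along the flow, and the Birkhoff sums of $\varphi$ have to compensate for this. Our starting point is the idea of Nowak \cite{No}. On a block of length $\ell$ the sums can be shifted by $t$ with probability of failure about $t/\sqrt\ell$, and such corrections can be repeated on blocks of several lengths.

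In \cite{No} the probabilities of failure are added up, and with high probability every correction succeeds. A rough count shows why this cannot be expected when there is a drift. Two typical points can only be brought to horizontal distance about $n^{-1/2}$ in $n$ steps. They then pass on opposite sides of the singularity about $\sqrt n$ times, and each passage calls for a correction whose size is a power of $n$. Many corrections will fail.

We therefore make failures harmless. The base is generated by independent random variables, and we make a correction by exchanging variables at the beginning of a block with variables at its end. This shifts the sums inside the block. Whether or not the desired shift is achieved, the sum over the whole block is almost unchanged, so a failure spoils only its own block. It is then enough that each single correction is likely to succeed. This is the case when the shear over a block of length $\ell$, which is about $\ell^\gamma$, is much smaller than $\sqrt\ell$. The exchange is constructed in Section 3, the shear is estimated in Section 4, and the matching is assembled in Section 5.

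Section 6 proves Theorem \ref{neg}. It follows the scheme of \cite{KRV}, in which times are sorted by the horizontal distance $\delta$ between the two orbits. We reach the optimal exponent by using time windows slightly shorter than $1/\delta$, on which convexity of the roof gives a shear of almost the full size.

\section{Basic definitions and facts}
The letters $C,c$ denote positive constants that may change from line to line. We write $\|\cdot\|$ for the distance to $0$ in a torus.

\subsection{Bernoulli property}
For two distributions on words of length $n$, let $\bar d$ be the smallest expected proportion of differing positions, over all couplings. This is a metric, and it is convex in each argument. A finite partition $\mathcal P$ is \emph{very weak Bernoulli} (VWB) for an automorphism $T$ if for every $\epsilon>0$ there is $n$ with the following property. For every $r$, the law of the $\mathcal P$-name of $(T\zeta,\dots,T^n\zeta)$ conditioned on $\bigvee_{i=0}^rT^i\mathcal P$ is, on average, within $\epsilon$ of the unconditioned law.

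We use two theorems of Ornstein \cite{Or}. First, for $k\ge1$, $T$ is Bernoulli if and only if $T^k$ is. Second, $T$ is Bernoulli if it has an increasing sequence of VWB partitions whose translates under $T$ generate the $\sigma$-algebra.

\begin{lemma}\label{suff}
Let $\mathcal F$ be a $\sigma$-algebra containing $T^i\mathcal P$ for all $i\ge0$. Let $\pi^n_\zeta$ be the conditional law, given $\mathcal F$, of the $\mathcal P$-name of $(T\zeta,\dots,T^n\zeta)$. Suppose that for every $\epsilon>0$ there are $n$ and a distribution $\pi$ with $\EE\,\bar d(\pi^n_\zeta,\pi)<\epsilon$. Then $\mathcal P$ is VWB.
\end{lemma}
\begin{proof}
The unconditioned law and the laws conditioned on a finite past are averages of the $\pi_\zeta^n$. By convexity both are on average within $\epsilon$ of $\pi$, hence within $2\epsilon$ of each other.
\end{proof}

In the opposite direction we use a form of the extremality of Bernoulli processes \cite{OW}. It follows from Marton's inequality \cite{Ma}: if $\pi$ is a product measure on words of length $n$, then $\bar d(\pi',\pi)\le\sqrt{H(\pi'|\pi)/2n}$ for every $\pi'$, where $H$ is relative entropy.

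\begin{lemma}\label{nec}
Let $(T,P)$ be Bernoulli and let $\xi_n$ be partitions with at most $n^2$ atoms. For each $n$ there is a pair of random points $\zeta,\zeta'$, both with law $P$, such that $\zeta'$ is independent of the atom $\xi_n(\zeta)$, and such that for every finite partition $\mathcal Q$
$$\frac1n\sum_{i=0}^{n-1}\PP\big(\mathcal Q(T^i\zeta)\ne\mathcal Q(T^i\zeta')\big)\longrightarrow0 .$$
\end{lemma}
\begin{proof}
Identify $T$ with an i.i.d.\ shift. For an atom $B$ of $\xi_n$, the law of the coordinates in $[-n,2n)$ under $P(\cdot|B)$ has relative entropy at most $\log(1/P(B))$ with respect to their law under $P$. Marton's inequality gives a coupling of $P(\cdot|B)$ and $P$ in which, on average, at most $\sqrt{\frac{3n}2\log(1/P(B))}$ of these coordinates differ. Mix these couplings with weights $P(B)$. The independence is clear, and by Jensen's inequality at most $\sqrt{3n\log n}$ coordinates differ on average. This proves the claim when $\mathcal Q$ depends on finitely many coordinates. Both marginals are $P$, so the general case follows by approximation.
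\end{proof}

\subsection{Subshifts of finite type}
Let $\Omega$ be the space of pasts $\omega^-=(\omega_i)_{i\le0}$, $\omega\in\Sigma$. We write $\mu$ also for the measure induced on $\Omega$. A \emph{cylinder of depth} $r\ge0$ consists of the pasts with $r$ prescribed last symbols. For every $x\in\Omega$ there is a conditional law $\mu_x$ of $\omega$ given $\omega^-=x$. It is standard \cite{Bo,PP} that the following hold for some $\theta\in(0,1)$.
\begin{itemize}
\item[(G1)] If $x,x'$ lie in one cylinder of depth $r\ge1$, and $B$ depends only on the coordinates $i>0$, then $\mu_x(B)\le(1+C\theta^{2r})\mu_{x'}(B)$.
\item[(G2)] If $B$ depends only on the coordinates $i>h$, then $|\mu_x(B)-\mu(B)|\le C\theta^{2h}\mu(B)$ for all $x$.
\end{itemize}
Put $d(x,x')=\theta^r$, where $r$ is the largest depth of a cylinder containing both pasts.

\begin{df}
A cocycle $\varphi$ is \emph{periodic} if $\varphi=a+g-g\circ\sigma+bq$ almost everywhere, for some constants $a,b$, a measurable $g$ and an integer valued $q$. Otherwise it is \emph{aperiodic}.
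\end{df}

Over a hyperbolic toral automorphism $A$, aperiodicity is the same as the assumption of \cite{KRV} that $\varphi$ is not cohomologous to a constant. Indeed, if $\varphi$ is periodic with $b\neq0$, then $e^{2\pi ig/b}$ has a continuous version by Liv\v sic's theorem. Its homotopy class is $A$-invariant, hence trivial, so it has a continuous logarithm.

Cohomologous cocycles give isomorphic skew products. This allows the following normalization, due to Sinai (see \cite{PP}) and Gordin \cite{Go}.

\begin{lemma}\label{norm}
After adding a H\"older coboundary, $\varphi(\omega)=\tilde\varphi((\sigma\omega)^-)$ for a H\"older function $\tilde\varphi$ on $\Omega$, and $\int\varphi\,d\mu_x=\int\varphi\,d\mu$ for every $x\in\Omega$.
\end{lemma}
\begin{proof}
The first property is Sinai's lemma. Let $\mathcal L_1g(x)=\int g((\sigma\omega)^-)\,d\mu_x(\omega)$ be the transfer operator. By its spectral gap, $\chi=\sum_{j\ge1}\mathcal L_1^j(\tilde\varphi-\int\varphi\,d\mu)$ is H\"older. Adding $\chi((\sigma\omega)^-)-\chi(\omega^-)$ to $\varphi$ preserves the first property and gives the second.
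\end{proof}

We assume this normalization, and increase $\theta$ so that $\tilde\varphi$ is Lipschitz. We also need the local limit theorem of Guivarc'h and Hardy \cite{GH}; see also \cite[Proposition 3.1]{DK} and \cite[Lemma 3.9]{No}.

\begin{theorem}\label{llt}
If $\varphi$ is aperiodic, there is a centered Gaussian density $\mathfrak n$ such that for every cylinder $W\subset\Omega$ and every bounded interval $I$,
$$\sqrt n\,\mu_x\Big\{(\sigma^n\omega)^-\in W,\ \ \sum_{i=0}^{n-1}\varphi(\sigma^i\omega)-n\!\int\!\varphi\,d\mu\in t\sqrt n+I\Big\}\longrightarrow\mu(W)\,|I|\,\mathfrak n(t),$$
uniformly in $x\in\Omega$ and in $t$ from a compact set.
\end{theorem}

\subsection{Rotations of Roth type}
An irrational $\alpha$ is of \emph{Roth type} if for every $\epsilon>0$ there is $c_\epsilon>0$ with
\begin{equation}\label{roth}
\|n\alpha\|\ge c_\epsilon|n|^{-1-\epsilon}\qquad(n\ne0).
\end{equation}
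The discrepancy bound for such numbers and Koksma's inequality \cite[Chapter 2]{KN} give, for every $\epsilon>0$, every $y\in\TT$ and every $g$ of bounded variation,
\begin{equation}\label{koksma}
\Big|\sum_{i=0}^{n-1}g(y+i\alpha)-n\int g\Big|\le C_\epsilon n^\epsilon\operatorname{Var}g .
\end{equation}
In particular, an orbit segment of length $n$ meets every arc of length $3C_\epsilon n^{\epsilon-1}$.

\subsection{Special flows and Kochergin flows}
Let $\alpha\in\TT^d$, and let $f$ be a function on $\TT^d$ with $\inf f>0$ and $\int f=1$. The normalization of $\int f$ only rescales $\varphi$. Put $S_nf(y)=\sum_{i=0}^{n-1}f(y+i\alpha)$ for $n\ge0$, and $S_nf(y)=-\sum_{i=n}^{-1}f(y+i\alpha)$ for $n<0$. The special flow acts on $M=\{(y,s):0\le s<f(y)\}$ with Lebesgue measure $\nu$. For $z=(y,s)$,
$$K_tz=\big(y+\rho\alpha,\ s+t-S_\rho f(y)\big),$$
where $\rho=\rho(z,t)$ is the integer with $S_\rho f(y)\le s+t<S_{\rho+1}f(y)$. Note that
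\begin{equation}\label{rho}
|\rho(z,t)|\le1+|t|/\inf f .
\end{equation}

\begin{df}
The special flow is a \emph{Kochergin flow with exponent} $\gamma\in(0,1)$ if $d=1$, $f$ is $C^2$ outside a finite set $Z$, and
\begin{itemize}
\item[(K1)] $|f'(y)|\le C\dist(y,Z)^{-1-\gamma}$;
\item[(K2)] $f''$ is bounded below, and $f''(y)\ge c\|y-y_*\|^{-2-\gamma}$ on a one-sided neighborhood of some $y_*\in Z$.
\end{itemize}
\end{df}
This class contains the roofs of \cite{Ko,KRV}, and it allows several singularities of different strengths. Condition (K2) is used only for Theorem \ref{neg}. By (K1) we have $f\le C\dist(\cdot,Z)^{-\gamma}$, so
\begin{equation}\label{ac}
\int_Bf\le C\Leb(B)^{1-\gamma}\qquad\text{for measurable }B\subset\TT .
\end{equation}

\section{Statistical properties of $\varphi$}
\subsection{Independent innovations}
We first generate the base from independent random variables, in a way that forgets the starting point. Constructions of this kind are familiar from perfect simulation \cite{CFF}. The sampling rule in the proof is the one of \cite{KT}.

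\begin{lemma}\label{rep}
There are $k\ge1$, a random variable $U$ and a measurable map $(x,U)\mapsto\Phi(x,U)\in\Omega$ such that:
\begin{itemize}
\item[(a)] for every $x\in\Omega$, $\Phi(x,U)$ has the law of $(\sigma^k\omega)^-$ under $\mu_x$;
\item[(b)] for every cylinder $W$ of depth $r\ge0$, the set $\Phi(W,U)$ lies in a cylinder, depending measurably on $U$, whose depth $r'$ satisfies $\EE\,\theta^{r'}\le\theta^r/2$.
\end{itemize}
\end{lemma}
\begin{proof}
For a finite set $B$, let $(a_j,t_j)_{j\ge1}$ be independent and uniform in $B\times[0,1]$. Given a probability vector $v$ on $B$, output $a_j$ for the first $j$ with $t_j<v(a_j)$. Almost surely this is defined for all $v$ at once, and the output has law $v$.

Consider a family of vectors any two of which satisfy $v\le(1+\eta)v'$. Let $v^-$ and $v^+$ be its pointwise infimum and supremum. Say that the family \emph{coalesces} if the first $j$ with $t_j<v^+(a_j)$ also satisfies $t_j<v^-(a_j)$. In that case all its members give the same output. Coalescence has probability $\sum v^-/\sum v^+\ge1-\eta$.

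Let $k=2h$ with $h$ large, and let $U$ consist of two independent sequences of this kind. Use the first to draw the word $w''$ in positions $h+1,\dots,2h$ from its law under $\mu_x$. Use the second to draw the word $w'$ in positions $1,\dots,h$ from its law under $\mu_x$ given $w''$. Then $\Phi(x,U)=xw'w''$ satisfies (a).

As $x$ ranges over $W$, the laws of $w''$ form a family with $\eta\le C\theta^{2\max(h,r)}\le C\theta^{h+r}$, by (G1) and (G2). If $r\ge1$, then for each $w''$ the laws of $w'$ form a family with $\eta\le C\theta^{r}$. If the first family does not coalesce, take $r'=0$. If it does, but $r=0$ or the second family does not, take $r'=h$. Otherwise take $r'=r+2h$. Then
$$\EE\,\theta^{r'}\le C\theta^{h+r}+C\theta^r\theta^h+\theta^{r+2h},$$
which is at most $\theta^r/2$ for large $h$.
\end{proof}

Fix this $k$. From now on we work with $\hat T=T^k$, and a \emph{step} means $k$ iterates. Let $\psi$ be the Lipschitz function on $\Omega$ with $\psi((\sigma^k\omega)^-)=\sum_{i=0}^{k-1}\varphi(\sigma^i\omega)$, and let $m=k\int\varphi\,d\mu$. Independent copies $U_1,U_2,\dots$ of $U$ are called \emph{innovations}. Together with a starting past $x_0$ they define a Markov chain and a walk,
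$$x_i=\Phi(x_{i-1},U_i),\qquad X_i=\psi(x_1)+\dots+\psi(x_i).$$
Primes will refer to a second chain. By Lemma \ref{norm}, $X_i-im$ is a martingale with bounded increments, for every $x_0$.

\begin{lemma}\label{forget}
Let $W$ be a cylinder of depth $r$. There are variables $\Delta_i=\Delta_i(U_1,\dots,U_i)\in[0,1]$, with $\EE\Delta_i\le2^{-i}\theta^r$, such that any two chains started in $W$ and driven by $(U_i)$ satisfy $d(x_i,x_i')\le\Delta_i$.

Moreover, there is $V=V(U_1,U_2,\dots)$ with $\|V\|_{L^2}\le C$ such that $|X_i-X_i'|\le V$ for all $i$ and all $x_0,x_0'\in\Omega$ simultaneously.
\end{lemma}
\begin{proof}
For the first claim iterate Lemma \ref{rep}(b). For the second take $W=\Omega$ and $V=\Lip(\psi)\sum_{i\ge1}\Delta_i$, and note that $\|\Delta_i\|_{L^2}\le2^{-i/2}$.
\end{proof}

Since the last bound is simultaneous, it holds even if the starting points depend on the innovations.

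\begin{lemma}\label{azuma}
Uniformly in $x_0$ we have $\PP(|X_i-im|\ge t)\le2e^{-ct^2/i}$. If $m\ne0$, then $\EE\,\#\{i\ge0:X_i\in I\}\le C(1+|I|)$ for every interval $I$.
\end{lemma}
\begin{proof}
The first claim is Azuma's inequality. If $m\ne0$, it shows that $\sum_i\PP(|X_i|\le1)$ is bounded uniformly in $x_0$. The Markov property at the first visit gives the second claim for intervals of length one, and hence in general.
\end{proof}

\subsection{Defining the matching on a single block}
In this subsection $\varphi$ is aperiodic. As in \cite{No}, we use a coarse correction for large shifts and a fine one for bounded shifts. The fine correction is the matching of \cite{DK}. All our couplings depend measurably on their parameters.

\begin{lemma}[Fine correction]\label{fine}
Let $B,\epsilon>0$. For all sufficiently large $u$, all $x_0,x_0'\in\Omega$ and all $|e|\le B$, there is a coupling of two strings of $u$ innovations such that, with probability at least $1-\epsilon$,
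$$d(x_u,x_u')\le\epsilon\qquad\text{and}\qquad|X_u'-X_u-e|\le\epsilon .$$
\end{lemma}
\begin{proof}
Choose $r$ with $\theta^r\le\epsilon$. For the first chain record the cylinder of depth $r$ containing $x_u$ and the integer $\lfloor(X_u-um)/\epsilon\rfloor$. For the second record the cylinder containing $x_u'$ and $\lfloor(X_u'-um-e)/\epsilon\rfloor$.

Fix $L$. By Theorem \ref{llt}, for $|j|\le L\sqrt u$ the probabilities of a value $(W,j)$ under the two chains differ by $o(u^{-1/2})$, uniformly in $j$ and in the parameters. By Lemma \ref{azuma}, the remaining values have small total probability when $L$ is large. So the total variation distance between the two records tends to zero uniformly. Couple the records maximally, and draw each string from its conditional law given its record.
\end{proof}

The next lemma is the main new tool. It starts from Ornstein's coupling of random walks (see \cite{Li}), in which two walks run independently until their difference reaches a given value. The innovations used in this phase are then exchanged with those of a second string, which will be placed at the far end of the block. For a finite string $\ba$ of innovations, let $X(x,\ba)$ be the final position of the walk started at $x$ and driven by $\ba$.

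\begin{lemma}[Exchange]\label{swap}
Let $u\ge1$, $x,x'\in\Omega$ and $e\in\RR$. There are random strings $\ba,\bb,\ba',\bb'$ of length $u$, and a random variable $V$ with $\|V\|_{L^2}\le C$, such that:
\begin{itemize}
\item[(a)] each of the pairs $(\ba,\bb)$ and $(\ba',\bb')$ consists of $2u$ independent innovations;
\item[(b)] outside an event of probability at most $C(1+|e|)/\sqrt u$,
$$|X(x',\ba')-X(x,\ba)-e|\le V;$$
\item[(c)] almost surely, for all $\tilde x,\tilde x'\in\Omega$,
$$|X(x',\ba')+X(\tilde x',\bb')-X(x,\ba)-X(\tilde x,\bb)|\le V .$$
\end{itemize}
The constant $C$ does not depend on $u,x,x',e$.
\end{lemma}
\begin{proof}
By symmetry we may assume $e\ge0$. Take two independent infinite sequences $(a_i),(b_i)$ of innovations. Run a chain from $x$ with $(a_i)$ and a chain from $x'$ with $(b_i)$, and put $D_i=X_i'-X_i$. Let $\tau$ be the minimum of $u$ and the first $i\ge0$ with $D_i\ge e$. Set $\ba=(a_1,\dots,a_u)$, $\bb=(b_1,\dots,b_u)$ and
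$$\ba'=(b_1,\dots,b_\tau,a_{\tau+1},\dots,a_u),\qquad\bb'=(a_1,\dots,a_\tau,b_{\tau+1},\dots,b_u).$$

Whether the pair $(a_i,b_i)$ is exchanged depends only on the earlier pairs, and its law is symmetric. This proves (a).

The four strings $(a_i)_{i\le\tau}$, $(b_i)_{i\le\tau}$, $(a_i)_{\tau<i\le u}$ and $(b_i)_{\tau<i\le u}$ each occur once in $(\ba,\bb)$ and once in $(\ba',\bb')$. Only the past from which they are run changes. Since $\tau$ is a stopping time, each of them is an initial segment of a sequence of independent innovations. Let $V$ be $2\|\psi\|_\infty$ plus the sum of the four corresponding variables from Lemma \ref{forget}. Then (c) holds.

If $D$ reaches $[e,\infty)$ by time $u$, then $|D_\tau-e|\le2\|\psi\|_\infty$, and after time $\tau$ the strings $\ba$ and $\ba'$ agree. So the inequality in (b) holds on this event. It remains to estimate its probability, and we may assume $1+e\le\sqrt u$.

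Let $\mathcal L$ be the Markov operator of the chain. Put $g=(\psi-m)^2$ and $\varrho^2=\int g\,d\mu$, which is positive by aperiodicity. By Lemma \ref{forget} the function $w=\sum_{i\ge1}(\mathcal L^ig-\varrho^2)$ is bounded, and $w-\mathcal Lw=\mathcal Lg-\varrho^2$. The two chains are independent, so both
$$D_i\qquad\text{and}\qquad D_i^2-2\varrho^2i+w(x_i)+w(x_i')$$
are martingales. Let $\tau_1$ be the minimum of $u$ and the exit time of $D$ from $(-\sqrt u,e)$. We have $\EE D_{\tau_1}=0$ and $D_{\tau_1}\le e+C$, so $\EE|D_{\tau_1}|\le C(1+e)$. Also $|D_{\tau_1}|\le C\sqrt u$, so $\EE D_{\tau_1}^2\le C(1+e)\sqrt u$. The second martingale now gives $\EE\tau_1\le C(1+e)\sqrt u$. By Markov's inequality,
$$\PP(D_{\tau_1}\le-\sqrt u)+\PP(\tau_1=u)\le C(1+e)/\sqrt u .$$
Outside these two events $D_{\tau_1}\ge e$, which proves (b).
\end{proof}

\section{Fiber dynamics}
We first check the hypotheses of Theorem \ref{pos}.

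\begin{lemma}\label{H}
Suppose that $\alpha$ is of Roth type and $f$ satisfies (K1). Then (H1) and (H2) hold with $\kappa=1-\gamma$, and the limit in (H3) holds for every $\beta>\gamma$.
\end{lemma}
\begin{proof}
Condition (H1) follows from the remark after \eqref{koksma}. For (H2), use \eqref{ac} on the $2\|\delta\|$-neighborhood of $Z$, and the mean value theorem with (K1) on its complement.

For (H3), fix a small $\epsilon>0$. Let $g$ equal $0$ on the $L^{-1-\epsilon}$-neighborhood of $Z$ and equal $f$ elsewhere. Then
$$\operatorname{Var}g\le CL^{(1+\epsilon)\gamma},\qquad\Big|\int g-1\Big|\le CL^{-(1+\epsilon)(1-\gamma)}.$$
Outside a set of measure $O(L^{-\epsilon})$, the first $L$ points of the orbit of $y$ avoid this neighborhood. For such $y$, \eqref{koksma} gives $|S_nf(y)-n|\le CL^{\gamma+2\epsilon}$ for all $0\le n\le L$.
\end{proof}

For $\delta\in\TT^d$ and $z=(y,s)$ define the \emph{shear}
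$$G_\delta(z,t)=S_{\rho(z,t)}f(y+\delta)-S_{\rho(z,t)}f(y).$$
It is a cocycle over the flow: $G_\delta(z,t+t')=G_\delta(z,t)+G_\delta(K_tz,t')$. The next lemma says that it is the time correction needed to follow a neighboring orbit.

\begin{lemma}\label{shadow}
Let $z=(y,s)$, $K_tz=(y_1,s_1)$ and $e=s+t+G_\delta(z,t)-t'$. If $0\le s_1-e<f(y_1+\delta)$, then $K_{t'}(y+\delta,0)=(y_1+\delta,s_1-e)$.
\end{lemma}
\begin{proof}
With $\rho=\rho(z,t)$ we have $s+t=S_\rho f(y)+s_1$. Hence $t'=S_\rho f(y+\delta)+s_1-e$.
\end{proof}

Let $G^*_{\delta,L}(z)$ be the supremum of $|G_\delta(z,t)|$ over $|t|\le\|\psi\|_\infty L$.

\begin{lemma}\label{upper}
Assume (H2) and (H3), and let $\beta_1>\beta$.
\begin{itemize}
\item[(a)] $\sup_\delta\nu(G^*_{\delta,L}>L^{\beta_1})\to0$ as $L\to\infty$.
\item[(b)] For every $\epsilon>0$, $\nu(G^*_{\delta,L}>\epsilon)\to0$ as $L\|\delta\|^\kappa\to0$, uniformly in $L\ge1$.
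\end{itemize}
\end{lemma}
\begin{proof}
By \eqref{rho} only the sums $S_nf$ with $|n|\le L':=\lceil CL\rceil$ are involved, and these depend on $y$ alone. The law of $y$ under $\nu$ is absolutely continuous, so it suffices to prove both claims for Lebesgue measure.

For (a), apply (H3) with length $2L'$ at the points $y-L'\alpha$ and $y+\delta-L'\alpha$. Outside a set of measure $o(1)$, the numbers $S_nf(y)-n$ and $S_nf(y+\delta)-n$ are then $O(L^\beta)$ for all $|n|\le L'$. For (b), the integral of $\sum_{|n|\le L'}|f(y+\delta+n\alpha)-f(y+n\alpha)|$ is at most $CL\|\delta\|^\kappa$ by (H2).
\end{proof}

The last lemma bounds the shear from below. Let $K_t$ be a Kochergin flow over a rotation of Roth type, with
$$\gamma=\tfrac12+3b,\qquad0<b<\tfrac16 .$$
For $R\ge1$ and $n\in\ZZ$, consider the points at which $S_nf$ is singular or $|S_nf'|\le R^{1+\gamma-b/2}$. Let $F_{R,n}\subset\TT$ be the closed $R^{-1-b}$-neighborhood of this set. By the mean value theorem,
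\begin{equation}\label{stretch}
|S_nf(y+\delta)-S_nf(y)|\ge\|\delta\|R^{1+\gamma-b/2}\qquad\text{if }y\notin F_{R,n}\text{ and }\|\delta\|\le R^{-1-b}.
\end{equation}

\begin{lemma}\label{lower}
For every $C_1$ there are $c,C>0$ such that for all $R\ge1$
$$\nu\Big\{(y,s):\sum_{|n|\le C_1R}f(y+n\alpha)\mathbf 1_{F_{R,n}}(y)>R^{1-c}\Big\}\le CR^{-c}.$$
\end{lemma}
\begin{proof}
We may assume that $R$ is large. Put $\epsilon=b/24$ and let $R^{1-\epsilon}\le|n|\le C_1R$. Every orbit segment of length $|n|$ has a point within $C|n|^{\epsilon-1}$ of $y_*$, on the side specified in (K2). Since $f''$ is bounded below, $S_nf''$ has the sign of $n$ wherever it is defined, and
$$|S_nf''|\ge c|n|^{(1-\epsilon)(2+\gamma)}-C|n|\ge cR^{2+\gamma-6\epsilon}.$$
The singularities of $S_nf$ cut the circle into at most $CR$ arcs. On each arc, the set where $|S_nf'|\le R^{1+\gamma-b/2}$ is an interval of length at most $CR^{-1-b/2+6\epsilon}=CR^{-1-b/4}$. Therefore $\Leb(F_{R,n})\le CR^{-b/4}$.

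By \eqref{ac}, the integral over $\TT$ of the sum in the statement is at most
$$CR^{1-\epsilon}+CR^{1-b(1-\gamma)/4},$$
where the first term accounts for $|n|<R^{1-\epsilon}$. Markov's inequality proves the claim for Lebesgue measure, and \eqref{ac} transfers it to $\nu$ with a smaller $c$.
\end{proof}

\section{Establishing Bernoullicity}
In this section we prove Theorem \ref{pos}. Let $\mathcal F$ be the $\sigma$-algebra generated by $(\omega^-,z)$. Because $\psi$ is a function of the past, $\hat T\mathcal F\subset\mathcal F$. Given $\mathcal F$, the forward orbit under $\hat T$ is described by the Markov chain
$$(x_i,z_i),\qquad z_i=K_{X_i}z_0,$$
started at $(x_0,z_0)=(\omega^-,z)$.

Fix $\beta_1\in(\beta,1/2)$, and integers $q>p\ge4$ with
\begin{equation}\label{pq}
p\,(\tfrac12-\beta_1)\ge2,\qquad\frac{q-2}2>\frac{p+1}{\kappa^2}.
\end{equation}
Fix $\epsilon\in(0,1)$. Choose $B$ so large that the variable $V$ of Lemma \ref{swap} always satisfies $\PP(V>B-1)\le\epsilon$. Let $u_0$ be a length given by Lemma \ref{fine} for $B$ and $\epsilon^2$. Finally let $N$ be a large integer. We construct a matching for $N^q$ steps. The symbol $o(1)$ refers to $N\to\infty$, with all the other parameters fixed.

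\subsection{Initial data and the defect}
Let $(x_0,z_0)$ have law $\mu\times\nu$, and write $z_0=(y,s)$. The second chain starts at a fixed past $x_0'$ and at $z_0'=(\bar y,0)$, where $\bar y$ is uniform in $\TT^d$ and independent of $(x_0,z_0)$. Let $j_0\ge0$ be the least integer for which
$$\delta:=\bar y-y+j_0\alpha\qquad\text{satisfies}\qquad\|\delta\|\le N^{-(p+1)/\kappa}.$$
By (H1), $j_0\le CN^{(p+1)/\kappa^2}$. The difference $\bar y-y$ is uniform and independent of $(x_0,z_0)$, so $\delta$ is independent of $(x_0,z_0)$.

For any two strings of innovations, $z_i'=K_{X_i'-S_{j_0}f(\bar y)}(y+\delta,0)$. Put $D_i=X_i'-X_i$ and define the \emph{defect}
$$e_i=s+S_{j_0}f(\bar y)+G_\delta(z_0,X_i)-D_i .$$
It is determined by the initial data and the first $i$ innovations of the two chains. Write $z_i=(y_i,s_i)$. By Lemma \ref{shadow},
\begin{equation}\label{close}
z_i'=(y_i+\delta,s_i-e_i)\qquad\text{whenever}\qquad0\le s_i-e_i<f(y_i+\delta).
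\end{equation}
By the cocycle property,
\begin{equation}\label{defect}
e_{i'}=e_i-(D_{i'}-D_i)+G_\delta(z_i,X_{i'}-X_i)\qquad(i\le i').
\end{equation}
Our aim is to keep the defect small at most times.

\subsection{Construction of the final matching}
For $p\le j\le q$, a \emph{block of level} $j$ will be an interval of $N^j$ steps. Its first $N^{j-1}$ steps are its \emph{head}, its last $N^{j-1}$ steps are its \emph{tail}, and the rest is its \emph{body}. The only block of level $q$ is $(0,N^q]$. If $j>p$, the body of a block of level $j$ is divided into $N-2$ blocks of level $j-1$, called its \emph{children}.

Suppose that both strings of innovations are known up to time $i$. We \emph{process} the block $I=(i,i+N^j]$ as follows, writing $i_1=i+N^{j-1}$ for the end of its head.
\begin{enumerate}
\item Apply Lemma \ref{swap} with $u=N^{j-1}$, $x=x_i$, $x'=x_i'$ and $e=e_i$. The first chain receives $\ba$ on the head and $\bb$ on the tail. The second receives $\ba'$ on the head and $\bb'$ on the tail. Let $V_I$ be the variable given by the lemma.
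\item If $j>p$, process the children of $I$ from left to right.
\item If $j=p$, use Lemma \ref{fine} on the first $u_0$ steps of the body, starting from $x_{i_1},x'_{i_1}$. Take $e=e_{i_1}$ if $|e_{i_1}|\le B$, and $e=0$ otherwise. On the rest of the body give both chains the same new innovations.
\end{enumerate}
Each draw uses fresh randomness. Once $I$ is processed, both strings are known up to its end. The matching is obtained by processing $(0,N^q]$.

Positions are filled in a deterministic order. Conditionally on the initial data and on all earlier draws, each draw supplies each of the two chains with independent innovations. Hence, given the initial data, each chain is driven by $N^q$ independent innovations, and we have indeed defined a coupling. In particular, $z_i$ has law $\nu$ and is independent of $\delta$ for every $i$, so Lemma \ref{upper} applies to it.

For a block $I=(i,i+N^j]$, let $\Err(I)=D_{i+N^j}-D_i$. Let $\mathcal H_I$ be generated by the initial data and by everything drawn before $I$ is processed. The following estimate holds whether or not the corrections inside $I$ succeed.

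\begin{lemma}\label{err}
If $I$ has level $j$, then $\EE(\Err(I)|\mathcal H_I)=0$ and $\|\Err(I)\|_{L^2}\le C_\epsilon N^{(j-p)/2}$, where $C_\epsilon$ does not depend on $N$.
\end{lemma}
\begin{proof}
Given $\mathcal H_I$, the pasts $x_i,x_i'$ are known, and each chain receives independent innovations on $I$. Both walks therefore have conditional mean increment $N^jm$ over $I$. This proves the first claim.

By Lemma \ref{swap}(c), the head and the tail together contribute at most $V_I$ to $|\Err(I)|$. If $j=p$, the first $u_0$ steps of the body contribute at most $2u_0\|\psi\|_\infty$, and the rest of the body contributes a variable of bounded $L^2$ norm by Lemma \ref{forget}. If $j>p$, the errors of the children are orthogonal by the first claim. Hence
$$\|\Err(I)\|_{L^2}\le C+\sqrt N\max_{I'}\|\Err(I')\|_{L^2},$$
where $I'$ ranges over the children. The bound follows by induction over the finitely many levels.
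\end{proof}

\subsection{Good blocks}
Call a block $I=(i,i+N^j]$ \emph{good} if $|e_i|\le N^{(j-2)/2}$. By Lemma \ref{swap}(b),
\begin{equation}\label{head}
|e_i-(D_{i_1}-D_i)|\le V_I
\end{equation}
outside an event of probability at most $\PP(I\text{ is not good})+CN^{-1/2}$.

\begin{lemma}\label{good}
$\PP(I\text{ is not good})=o(1)$, uniformly over all blocks $I$.
\end{lemma}
\begin{proof}
We use downward induction on the level. At level $q$ we have $e_0=s+S_{j_0}f(\bar y)$. The law of $s$ does not depend on $N$. The second term is nonnegative, and its expectation is at most $CN^{(p+1)/\kappa^2}=o(N^{(q-2)/2})$, by the bound on $j_0$ and \eqref{pq}.

Now let $I=(i,i+N^j]$ have level $j>p$, and consider a child of $I$ starting at $i'$. By \eqref{defect},
$$e_{i'}=\big(e_i-(D_{i_1}-D_i)\big)+G_\delta(z_i,X_{i'}-X_i)-\sum_{I'}\Err(I'),$$
where the sum is over the preceding children of $I$. With probability $1-o(1)$ the first term is bounded by $V_I$, by the inductive hypothesis and \eqref{head}. With probability $1-o(1)$ the second is bounded by $N^{j\beta_1}\le N^{j/2-2}$, by Lemma \ref{upper}(a) and \eqref{pq}. By Lemma \ref{err} and orthogonality, the sum has $L^2$ norm at most $C_\epsilon N^{(j-p)/2}\le C_\epsilon N^{j/2-2}$. Thus $|e_{i'}|\le N^{(j-3)/2}$ with probability $1-o(1)$, which says that the child is good.
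\end{proof}

Call a time \emph{regular} if it lies in the body of a block of level $p$, after the first $u_0$ steps of that body. The proportion of times in $(0,N^q]$ that are not regular is at most $2q/N+u_0/N^p=o(1)$. Put $C_2=3+\Lip(\psi)$.

\begin{lemma}\label{regular}
Uniformly over regular times $i'$, with probability at least $1-4\epsilon-o(1)$,
$$d(x_{i'},x_{i'}')\le\epsilon\qquad\text{and}\qquad|e_{i'}|\le C_2\epsilon .$$
\end{lemma}
\begin{proof}
Let $I=(i,i+N^p]$ be the block of level $p$ containing $i'$. Since $N^p\|\delta\|^\kappa\le1/N$, Lemma \ref{upper}(b) gives $G^*_{\delta,N^p}(z_i)\le\epsilon$ with probability $1-o(1)$. By Lemma \ref{good}, \eqref{defect} and \eqref{head}, it follows that $|e_{i_1}|\le V_I+\epsilon\le B$ outside an event of probability $\epsilon+o(1)$.

Put $i_2=i_1+u_0$. Outside a further event of probability $\epsilon^2$, the fine correction gives
$$d(x_{i_2},x_{i_2}')\le\epsilon^2,\qquad|D_{i_2}-D_{i_1}-e_{i_1}|\le\epsilon^2 .$$
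From $i_2$ to $i'$ the two chains use the same innovations. By Lemma \ref{forget}, the conditional expectation of $\sum_{l=i_2}^{i'}d(x_l,x_l')$ is then at most $2\epsilon^2$. So this sum is at most $\epsilon$ outside a further event of probability $2\epsilon$.

In that case $d(x_{i'},x'_{i'})\le\epsilon$ and $|D_{i'}-D_{i_2}|\le\Lip(\psi)\epsilon$. The shear between the times $i_1$ and $i'$ is at most $2\epsilon$. Now \eqref{defect} gives $|e_{i'}|\le\epsilon^2+\Lip(\psi)\epsilon+2\epsilon\le C_2\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pos}]
Let $\mathcal P$ be the partition of $\Omega$ into cylinders of some depth $r$. Let $\mathcal Q$ be the partition of $M$ induced by a finite partition of $\TT^d\times[0,\infty)$ into boxes, some of them unbounded. There is an increasing sequence of partitions of the form $\mathcal P\times\mathcal Q$ whose translates under $\hat T$ generate. It therefore suffices to show that $\mathcal P\times\mathcal Q$ is VWB for $\hat T$.

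Take $\epsilon<\theta^r$, and let $i$ be a regular time. Since $z_i$ has law $\nu$ and is independent of $\delta$, condition (H2) shows that
$$C_2\epsilon\le s_i\le f(y_i)-(C_2+1)\epsilon\qquad\text{and}\qquad|f(y_i+\delta)-f(y_i)|<\epsilon$$
outside an event of probability $(2C_2+1)\epsilon+o(1)$. Combine this with Lemma \ref{regular} and \eqref{close}. Outside an event of probability $C\epsilon+o(1)$, the pasts $x_i,x_i'$ lie in one atom of $\mathcal P$, and $z_i,z_i'$ are at distance at most $C_2\epsilon+o(1)$ in $\TT^d\times\RR$. The probability that $z_i$ is this close to a face of a box is at most $C_{\mathcal Q}\epsilon+o(1)$.

Choosing first $\epsilon$ and then $N$, we can thus make the expected proportion of times $i\le N^q$ at which the two names differ as small as we like. Since $\bar y$ is independent of $(x_0,z_0)$, the same bound holds for some fixed value of $\bar y$. Let $\pi$ be the law of the name of the chain started at $(x_0',(\bar y,0))$ for that value. Lemma \ref{suff} now shows that $\mathcal P\times\mathcal Q$ is VWB. Hence $\hat T$ is Bernoulli, and so is $T$.
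\end{proof}

\section{Failure of Bernoullicity}
We now prove Theorem \ref{neg}. Let $\gamma=\frac12+3b$ and $m\ne0$, and let $F_{R,n}$ be as in Section 4. For $\omega\in\Sigma$ write $X_j(\omega)=\sum_{i=0}^{jk-1}\varphi(\sigma^i\omega)$. By \eqref{rho} there is $C_1$ such that $|\rho(z,X_j(\omega))|\le C_1R$ whenever $R\ge1$ and $0\le j\le R$.

\subsection{Typical points}
\begin{lemma}\label{typ}
There is $c\in(0,1)$ such that for all $R\ge1$, outside a set of measure $CR^{-c}$, a point $(\omega,z)$ with $z=(y,s)$ satisfies:
\begin{itemize}
\item[(T1)] $s\le R^{1/2}$;
\item[(T2)] $|X_j(\omega)-jm|\le R^{1/2+b/4}$ for all $1\le j\le R$;
\item[(T3)] $y\in F_{R,\rho(z,X_j(\omega))}$ for at most $R^{1-c}$ values of $1\le j\le R$.
\end{itemize}
\end{lemma}
\begin{proof}
For (T1), apply \eqref{ac} to the set $\{f>R^{1/2}\}$, whose measure is at most $R^{-1/2}$. Property (T2) follows from Lemma \ref{azuma}.

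For (T3), fix $z$. The set of $t$ with $\rho(z,t)=n$ is an interval of length $f(y+n\alpha)\ge\inf f$. Since $m\ne0$, Lemma \ref{azuma} shows that the average over $\omega$ of the number in (T3) is at most
$$C\sum_{|n|\le C_1R}f(y+n\alpha)\mathbf 1_{F_{R,n}}(y).$$
Now use Lemma \ref{lower} and Markov's inequality.
\end{proof}

We call a point with these three properties \emph{$R$-typical}. The proof of (T3) is the only place in this section where the drift is used.

\subsection{Times of close approach}
Let $\zeta,\zeta'$ be any pair of random points, each with law $\mu\times\nu$. Denote the fiber coordinates of $\hat T^i\zeta$ and $\hat T^i\zeta'$ by $(y_i,s_i)$ and $(y_i',s_i')$, and the two walks by $X_i$ and $X_i'$. Put $\delta_i=y_i'-y_i$ and
$$\mathcal T_R=\{0\le i<n:\ R^{-1-2b}<\|\delta_i\|\le R^{-1-b}\}.$$

\begin{lemma}\label{sparse}
For all sufficiently large $R$ and all $n$, we have $\EE\,\#\mathcal T_R\le CnR^{-c}+CR$. The constants do not depend on the joint law of $\zeta,\zeta'$.
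\end{lemma}
\begin{proof}
Let $\mathcal T_R'$ consist of those $i\in\mathcal T_R$ for which both $\hat T^i\zeta$ and $\hat T^i\zeta'$ are $R$-typical. By Lemma \ref{typ} and invariance of the measure, $\EE\,\#(\mathcal T_R\setminus\mathcal T_R')\le CnR^{-c}$.

Suppose that $i$ and $i+j$ belong to $\mathcal T_R'$, where $1\le j\le R$. Put
$$l=\rho\big((y_i,s_i),X_{i+j}-X_i\big),\qquad l'=\rho\big((y_i',s_i'),X'_{i+j}-X'_i\big).$$
Then $|l'-l|\le2C_1R$ and $\|(l'-l)\alpha\|=\|\delta_{i+j}-\delta_i\|\le2R^{-1-b}$. For large $R$, \eqref{roth} with $\epsilon=b/2$ forces $l'=l$.

By the definition of the flow, $S_lf(y_i)=X_{i+j}-X_i+s_i-s_{i+j}$, and likewise for the second orbit. Hence (T1) and (T2) give
$$|S_lf(y_i+\delta_i)-S_lf(y_i)|\le4R^{1/2+b/4}.$$
If $y_i\notin F_{R,l}$, then by \eqref{stretch} the left side is at least
$$R^{-1-2b}R^{1+\gamma-b/2}=R^{1/2+b/2}.$$
This is impossible for large $R$, so $y_i\in F_{R,l}$.

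By (T3) at time $i$, there are at most $R^{1-c}$ such values of $j$. Therefore any $\lfloor R\rfloor$ consecutive times contain at most $R^{1-c}+1$ elements of $\mathcal T_R'$, and $\#\mathcal T_R'\le CnR^{-c}+CR$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{neg}]
Suppose that $T$, and hence $\hat T$, is Bernoulli. Divide $\TT$ into $n^2$ equal arcs, and let $\xi_n$ be the corresponding partition according to the coordinate $y$. Take $\zeta,\zeta'$ from Lemma \ref{nec}. Applying that lemma to a partition into short arcs, we get for every fixed $r>0$
\begin{equation}\label{matched}
\frac1n\,\EE\,\#\{0\le i<n:\|\delta_i\|\le r\}\longrightarrow1 .
\end{equation}

Define $R_{l+1}=R_l^{(1+2b)/(1+b)}$, starting from a large $R_0$. The intervals $(R_l^{-1-2b},R_l^{-1-b}]$, $l\ge0$, partition $(0,R_0^{-1-b}]$. Every time $i<n$ with
$$n^{-1-b/2}<\|\delta_i\|\le R_0^{-1-b}$$
therefore lies in some $\mathcal T_{R_l}$ with $R_l<n^{(1+b/2)/(1+b)}$. There are $O(\log\log n)$ such indices $l$. By Lemma \ref{sparse}, the expected number of these times is at most
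$$Cn\sum_{l\ge0}R_l^{-c}+o(n).$$
Fix $R_0$ so large that this is at most $n/2+o(n)$.

It remains to consider smaller distances. Suppose that $\|\delta_i\|\le n^{-1-b/2}$ for some $i<n$, and let $\tilde y$ be the left endpoint of the arc containing $y_0$. Then $y_0'$ is within $n^{-1-b/2}+n^{-2}$ of one of the points $\tilde y+j\alpha$, $|j|\le2C_1n$. This confines $y_0'$ to a set of Lebesgue measure $O(n^{-b/2})$ which is determined by $\xi_n(\zeta)$. Since $y_0'$ is independent of $\xi_n(\zeta)$ and has density $f$, \eqref{ac} shows that this event has probability $o(1)$.

Thus for $r=R_0^{-1-b}$ the left side of \eqref{matched} is at most $1/2+o(1)$, a contradiction.
\end{proof}

\subsection{The $K$-property}
For smooth systems the following fact goes back to Katok \cite{Kat}. In our setting it follows from the fine correction.

\begin{prop}\label{K}
If $\varphi$ is aperiodic and the flow $K_t$ is ergodic, then $T$ is a $K$-automorphism.
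\end{prop}
\begin{proof}
It is enough to treat $\hat T$. The $\sigma$-algebras $\hat T^{-n}\mathcal F$ increase and generate, so we must show that $\bigcap_n\hat T^n\mathcal F$ is trivial. Equivalently, if $\mathcal M$ is the Markov operator of the chain $(x_i,z_i)$, we need $\mathcal M^ng\to\int g$ in $L^2$ for a set of functions $g$ with dense span in $L^2(\mathcal F)$.

Take $g(x,z)=g_1(x)g_2(z)$, where $g_1$ is continuous, $g_2$ is bounded, and $t\mapsto g_2(K_tz)$ is Lipschitz uniformly in $z$. For each $B$, Lemma \ref{fine} gives
$$\mathcal M^ng(x,z)-\mathcal M^ng(x',K_ez)\longrightarrow0,$$
uniformly in $x,x',z$ and $e\in[0,B]$. Average the second term over $x'$ with respect to $\mu$, and over $e\in[0,B]$. The $L^2$ distance from this average to $\int g$ is at most
$$\|g_1\|_\infty\Big\|\frac1B\int_0^Bg_2\circ K_e\,de-\int g_2\,d\nu\Big\|_{L^2}.$$
By the mean ergodic theorem this tends to zero as $B\to\infty$.
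\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
A special flow over an irrational rotation is ergodic, so $T$ is $K$ by Proposition \ref{K}. For $\gamma<1/2$ apply Lemma \ref{H} and Theorem \ref{pos}. For $\gamma>1/2$ apply Theorem \ref{neg}.
\end{proof}

\end{document}
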